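\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\clh}{\mathcal H}
\newcommand{\cls}{\mathcal S}
\newcommand{\clb}{\mathcal B}
\newcommand{\clr}{\mathcal R}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title[Rigidity of complete Nevanlinna-Pick de Branges-Rovnyak spaces]{Rigidity and existence of complete Nevanlinna-Pick de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmed, Das and Panja characterized the de Branges-Rovnyak spaces with the complete Nevanlinna-Pick property by functional equations, which they solved for the polydisc and for some standard Bergman spaces. We obtain explicit answers without assuming any formula for the kernel. If the multiplication operators of an irreducible space are hyponormal, then a non-constant symbol of such a subspace is injective, unless the ambient space is the Hardy space of the bidisc. Among Hardy and Bergman spaces in several variables, row-valued symbols add just one example, the Hardy space of the ball of $\C^2$. For the Bergman space of an arbitrary measure on a bounded domain, the symbol must be a conformal map onto the disc less a removable set. Conversely, on the disc the automorphisms are such symbols for every logarithmically subharmonic weight. This rests on the fact, proved here, that the reciprocal of the Bergman kernel of such a weight has one negative square.
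\end{abstract}

\maketitle

\section{Introduction}

Let $K\succeq0$ be a kernel on a set $\Omega$ with $K(x,x)>0$ for all $x$, and let $\clh(K)$ be its reproducing kernel Hilbert space. We write $K\sim L$, and call $L$ a \emph{rescaling} of $K$, if $L(x,y)=\lambda(x)K(x,y)\overline{\lambda(y)}$ for a zero-free function $\lambda$. The kernel \emph{separates points} if no two kernel functions are proportional, and it is \emph{irreducible} if it also has no zeros. A zero-free kernel has a unique rescaling which is \emph{normalized} at a given point $a$, that is, satisfies $K(\cdot,a)=1$. For a map $u$ from $\Omega$ to the open unit ball of a Hilbert space of row vectors, put
\[
K_u(x,y)=\frac1{1-u(x)u(y)^*}.
\]
The Szeg\H o kernels of $\D$ and $\D^2$ are denoted by $\cls$ and $\cls_2$.

A kernel is a \emph{complete Nevanlinna-Pick} (CNP) kernel if positivity of the Pick matrix suffices for every matrix-valued interpolation problem by contractive multipliers (see \cite{AM}). By a \emph{symbol} we mean a contractive multiplier $\varphi:\Omega\to\D$ of $\clh(K)$. A \emph{row symbol} is a contractive row multiplier, of any length, with values in the open unit ball. The de Branges-Rovnyak space of $\varphi$ has the kernel
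\[
K^\varphi(x,y)=(1-\varphi(x)\varphi(y)^*)K(x,y),
\]
and we say that $\varphi$ is a \emph{CNP symbol} if $K^\varphi$ is a CNP kernel.

The CNP symbols were described by Chu (\cite{Chu}) for $H^2(\D)$ and by Sautel (\cite{Sautel}) for the Drury-Arveson space. The main theorem of \cite{ADP} is the following general criterion.

\begin{Theorem}[Ahmed, Das and Panja]\label{ADP}
Let $K$ be zero-free and normalized at $a$, and assume that $1-1/K(x,y)=g(x)g(y)^*-f(x)f(y)^*$ for row-valued functions $f$ and $g\neq0$. A non-constant symbol $\varphi$ with $\varphi(a)=0$ is a CNP symbol if and only if
\begin{equation}\label{Psi}
\begin{bmatrix}f(x)&\varphi(x)\end{bmatrix}=g(x)\Psi(\varphi(x))\qquad(x\in\Omega)
\end{equation}
for some contractive operator-valued holomorphic function $\Psi$ on $\D$.
\end{Theorem}

By solving \eqref{Psi} they showed that the CNP symbols of $H^2(\D^2)$ are the automorphisms of one coordinate. They also showed that there are none for $H^2(\D^n)$, $n\ge3$, or for the Bergman weights $(1-|z|^2)^\alpha$, $\alpha\ge1$. Luo and Zhu (\cite{LZ}) proved that for $-1<\alpha\le0$ the CNP symbols are the automorphisms of $\D$. Sub-Bergman spaces were studied further by Shen, Tian and Yang (\cite{STY}), who in particular excluded the Bergman space of the polydisc. Sau (\cite{Sau}) extended Theorem~\ref{ADP}, under the same hypothesis on $K$, to the existence of a CNP factor of $K^\varphi$.

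The hypothesis on $1-1/K$ is easy to remove (Proposition~\ref{general}). The real difficulty is that \eqref{Psi} is implicit in $\varphi$, and the solutions just mentioned start from a closed formula for $K$.

\smallskip
\textbf{Question:} \textit{Which spaces have CNP symbols, and what are these symbols?}
\smallskip

Our first answer concerns spaces whose multiplier algebra is \emph{uniform}, meaning that the norm of every multiplication operator equals its spectral radius. This holds if the multiplier norm is the supremum norm, and also if all multiplication operators are hyponormal. No analyticity is assumed.

\begin{Theorem}\label{dichotomy}
Let $K$ be an irreducible kernel on a set $\Omega$ with a uniform multiplier algebra, and let $\varphi$ be a symbol which is not injective. Then $\varphi$ is a CNP symbol if and only if $K\sim K_\varphi K_\psi$ for a scalar function $\psi:\Omega\to\D$.

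If in this case $\varphi$ is non-constant and all multiplication operators are hyponormal, then $(\varphi,\psi)$ maps $\Omega$ bijectively onto a set of uniqueness for $H^2(\D^2)$. Thus $\clh(K)$ is a rescaled copy of $H^2(\D^2)$, and $\varphi$ is the first coordinate.
\end{Theorem}

For $\varphi=0$ one is asking when $K$ itself is CNP. This was studied by Hartz (\cite{Hartz}) for hyponormal multipliers and by Kojin (\cite{Kojin}) for the supremum norm. Our use of hyponormality is modelled on \cite{Hartz}. In several variables we get a complete classification.

\begin{Theorem}\label{several}
Let $K$ be a holomorphic kernel which separates the points of a domain $\Omega\subset\C^n$, $n\ge2$.
\begin{enumerate}
\item Suppose that the multiplier algebra is uniform. Then $\varphi$ is a CNP symbol if and only if $n=2$ and $K\sim K_\varphi K_\psi$, where $(\varphi,\psi)$ maps $\Omega$ biholomorphically onto a subdomain of $\D^2$.
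\item Suppose that $\sum_j\|f_jh\|^2\le\|h\|^2$ for all $h\in\clh(K)$ and all multipliers $f_j$ with $\sum_j|f_j|^2\le1$ on $\Omega$, as in Hardy and Bergman spaces. Then a row symbol $\varphi$ is CNP if and only if $n=2$ and there is an injective holomorphic map $F=(F_1,F_2)$ such that either
\[
F(\Omega)\subset\D^2,\quad K\sim K_{F_1}K_{F_2},\quad K_\varphi\sim K_{F_1},
\]
or $F(\Omega)$ lies in the unit ball of $\C^2$, $K\sim K_F^2$ and $K_\varphi\sim K_F$.
\end{enumerate}
\end{Theorem}

Next let $\mu$ be a $\sigma$-finite positive Borel measure on a bounded domain $\Omega\subset\C^n$. We call the space $A^2(\mu)$ of holomorphic functions in $L^2(\mu)$ a \emph{Bergman space} if it is a reproducing kernel Hilbert space on $\Omega$ without common zeros. We write $A^2(\omega)$ when $n=1$ and $d\mu=\omega\,dA$, where $dA=\pi^{-1}dx\,dy$.

\begin{Theorem}\label{bergman}
If $\varphi$ is a CNP symbol of a Bergman space $A^2(\mu)$, then $n=1$, $\varphi$ is injective, and every $f\in H^\infty(\Omega)$ equals $F\circ\varphi$ for some $F\in H^\infty(\D)$ of the same norm. Hence $\varphi$ is unique up to automorphisms of $\D$. If $\Omega=\D$, then $\varphi$ is an automorphism.
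\end{Theorem}

So there is at most one candidate. The sign of the curvature of the weight decides whether it works.

\begin{Theorem}\label{curvature}
Let $A^2(\omega)$ be a Bergman space on a bounded domain $\Omega\subset\C$, with kernel $B_\omega$.
\begin{enumerate}
\item Let $\log\omega$ be superharmonic. A CNP symbol exists if and only if $\omega=|h|^2$ for a zero-free holomorphic function $h$ and $\Omega$ is conformally equivalent to $\D$ less a relatively closed polar set.
\item Let $\Omega=\D$ and let $\log\omega$ be subharmonic. Then $1/B_\omega$ has exactly one negative square, and $(1-z\bar w)B_\omega(z,w)$ is a CNP kernel. The CNP symbols are precisely the automorphisms of $\D$.
\end{enumerate}
\end{Theorem}

This covers the standard weights for all $\alpha>-1$, including the range $0<\alpha<1$ not treated in \cite{ADP,LZ}. Our claim of novelty concerns general weights and domains. Part (2) is the hardest result of the paper. It shows that the kernel of a logarithmically subharmonic weight has the form of the \emph{Bergman-type kernels} of McCullough and Richter (\cite{MR}); see Remark~\ref{type}. Whether this is so is a problem of Shimorin (\cite[Problem 19]{AHR}). He solved it for radial weights (\cite{Shimorin}), and the non-radial case is recorded as open in \cite{LWZ}. For weights on $\D$ whose curvature changes sign, Theorem~\ref{bergman} reduces the Question to the single kernel $(1-z\bar w)B_\omega$, but we give no criterion in terms of $\omega$.

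Section~\ref{S2} collects the tools. Theorems~\ref{dichotomy} and \ref{several} are proved in Section~\ref{S3}, Theorem~\ref{bergman} in Section~\ref{S4}, and Theorem~\ref{curvature} in Section~\ref{S5}.

\section{Background material}\label{S2}

A Hermitian function $F$ on $\Omega\times\Omega$ has \emph{at most one negative square} if every matrix $[F(x_i,x_j)]$ has at most one negative eigenvalue. Positive squares are counted in the same way. These properties survive rescaling and pointwise limits. If $F$ has one positive square and a positive diagonal, then $F$ has no zeros, as one sees from the $2\times2$ matrices.

We use the following facts from \cite[Chapter 7]{AM}.

\begin{Theorem}[McCullough, Quiggin, Agler and McCarthy]\label{MQ}
A kernel $K$ is CNP if and only if $\Omega$ splits into classes such that $K(x,y)\ne0$ exactly when $x,y$ lie in the same class, and $1/K$ has one positive square on each class. A zero-free kernel normalized at $a$ is CNP if and only if it equals $K_u$ for some $u$ with $u(a)=0$.
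\end{Theorem}

The kernels $K$ and $K^\varphi$ have the same zeros, so the Question reduces to zero-free kernels. For a continuous kernel the classes are open. Hence a holomorphic kernel on a domain which has a CNP symbol is zero-free.

For $c$ in the unit ball there is an automorphism $b_c(\zeta)=(\zeta-c)L_c/(1-\zeta c^*)$ of the ball, with $L_c$ linear and invertible. If $c=u(a)$, then $K_{b_c\circ u}$ is the normalization of $K_u$ at $a$. So let $K$ be zero-free, let $\varphi$ be a CNP symbol (scalar or row), and let $a\in\Omega$ be arbitrary. After normalizing $K$ at $a$, Theorem~\ref{MQ} gives
\begin{equation}\label{factor}
K=K_uK_v,\qquad v=b_{\varphi(a)}\circ\varphi,\qquad u(a)=0,\quad v(a)=0 .
\end{equation}
For a unit vector $e$, the function $ue^*$ is a contractive multiplier of $\clh(K_u)$, and therefore of $\clh(K)$. In particular $u$ is holomorphic when $K$ is.

\begin{Proposition}\label{general}
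Let $K$ be any zero-free kernel normalized at $a$, and let $\varphi$ be a non-constant symbol with $\varphi(a)=0$. Then $\varphi$ is a CNP symbol if and only if $(K-1)^2/K\succeq0$ and \eqref{Psi} has a contractive holomorphic solution for the factorizations $gg^*=K-1$ and $ff^*=(K-1)^2/K$.
\end{Proposition}

\begin{proof}
If $\varphi$ is a CNP symbol, then \eqref{factor} gives $K=e^L$ with $L=\sum_{m\ge1}((uu^*)^m+(vv^*)^m)/m\succeq0$. Hence $(K-1)^2/K=2(\cosh L-1)\succeq0$. Since $(K-1)-(K-1)^2/K=1-1/K$, both implications now follow from Theorem~\ref{ADP}.
\end{proof}

\begin{Lemma}\label{fibre}
In \eqref{factor}, suppose that $K$ is irreducible and that $\varphi(b)=\varphi(a)$ for some $b\ne a$. Choose coordinates so that $u(b)=(\rho,0,0,\dots)$ with $\rho\ge0$. Then $k=K(\cdot,b)=(1-\rho u_1)^{-1}$ satisfies $\|u_1k\|=\|k\|$.
\end{Lemma}

\begin{proof}
The formula for $k$ holds because $v(b)=0$, and $\rho>0$ because $k\neq K(\cdot,a)=1$. We have $\|k\|^2=(1-\rho^2)^{-1}$ and $\langle k,1\rangle=\|1\|^2=1$. Hence $\|\rho u_1k\|^2=\|k-1\|^2=\|k\|^2-1=\rho^2\|k\|^2$.
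\end{proof}

\section{Characterization: Uniform multiplier algebras}\label{S3}

Rescaling replaces multiplication operators by unitarily equivalent ones, so it preserves all hypotheses of this section.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If $K\sim K_\varphi K_\psi$, then $K^\varphi\sim K_\psi$ is CNP. Conversely, let $\varphi$ be a CNP symbol, and use the notation of Lemma~\ref{fibre}. Fix $j\ne1$. The multiplier $\alpha u_1+\beta u_j$ is contractive whenever $|\alpha|^2+|\beta|^2=1$. So every character $\chi$ of the multiplier algebra satisfies $|\chi(u_1)|^2+|\chi(u_j)|^2\le1$, and
\[
|\chi(u_1\pm\tfrac12u_j^2)|\le|\chi(u_1)|+\tfrac12(1-|\chi(u_1)|^2)\le1 .
\]
Since the algebra is uniform, the multipliers $u_1\pm\frac12u_j^2$ are contractive. The parallelogram law gives
\[
\|u_1k\|^2+\tfrac14\|u_j^2k\|^2\le\|k\|^2 ,
\]
and Lemma~\ref{fibre} forces $u_j=0$. Thus $K\sim K_\varphi K_\psi$ with $\psi=u_1$. The map $(\varphi,\psi)$ is injective because $K$ separates points.

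Now let $\varphi$ be non-constant and the multiplication operators hyponormal. Let $\mathcal N$ be the space of functions in $H^2(\D^2)$ vanishing on $V=(\varphi,\psi)(\Omega)$, and let $Z\supset V$ be their common zero set. Restriction to $V$ identifies $\mathcal G=\clh(\cls_2|_Z)=H^2(\D^2)/\mathcal N$ with $\clh(\cls_2|_V)$. So the functions in $H^\infty(\D^2)$ act on $\mathcal G$ as hyponormal operators.

\smallskip
\textbf{Claim:} If $Z$ meets a disc $\{\lambda\}\times\D$ or $\D\times\{\lambda\}$ in two points, then it contains that disc.

\textit{Proof of the claim.} Automorphisms of $\D^2$ rescale $\cls_2$, so we may take the points to be $(0,0)$ and $(0,\rho)$ with $\rho>0$. Let $T$ be multiplication by $z_2$ on $\mathcal G$. The subspace $\mathcal E=\ker(I-T^*T)$ is $T$-invariant, since for $x\in\mathcal E$
\[
\|Tx\|=\|x\|=\|T^*Tx\|\le\|T^2x\|\le\|Tx\| .
\]
By Lemma~\ref{fibre}, $\mathcal E$ contains $k=(1-\rho z_2)^{-1}$, and hence also $1=k-\rho Tk$. Therefore each $z_2^m$ has norm one in $\mathcal G$, as it does in $H^2(\D^2)$. This means that $z_2^m\perp\mathcal N$ for all $m\geq0$. So $\mathcal N$ vanishes on $\{0\}\times\D$, which proves the claim.

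\smallskip
As $\varphi$ is not injective, $Z$ contains a vertical disc, say $\{0\}\times\D$. As $\varphi$ is not constant, $Z$ has a point outside this disc. By the claim it contains the horizontal disc through that point, say $\D\times\{0\}$.

Suppose that $Z$ were the union of these two discs. Then $(z_1+z_2)^m=z_1^m+z_2^m$ on $Z$, so multiplication by $z_1+z_2$ would have spectral radius at most one. But $\|z_1+z_2\|_{\mathcal G}=\sqrt2\,\|1\|_{\mathcal G}$, which contradicts hyponormality. Hence $Z$ has a further point. By the claim, $Z$ contains a second vertical disc, and then every horizontal disc. Thus $\mathcal N=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}]
The stated conditions are clearly sufficient. If a CNP symbol exists, then $K$ is zero-free, hence irreducible.

(1) A scalar holomorphic function of $n\ge2$ variables is not injective. Theorem~\ref{dichotomy} gives an injective holomorphic map $(\varphi,\psi):\Omega\to\D^2$. So $n=2$, and the map is biholomorphic onto its image.

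(2) The map $(u,v)$ in \eqref{factor} is injective. By the rank theorem it is an immersion on a non-empty open set $U$. A change of base point composes $u$ and $v$ with automorphisms, so $U$ can be taken independent of the base point.

Take $a\in U$ and normalize at $a$. Let $P$ be the projection onto the $n$-dimensional space $V_a=\{f\in\clh(K):df(a)=0\}^\perp$. Expanding \eqref{factor} shows that the products $u_{i_1}\cdots u_{i_k}v_{j_1}\cdots v_{j_l}$, $k,l\ge0$, form a Parseval frame for $\clh(K)$. Those with $k+l\ne1$ are orthogonal to $V_a$. By the hypothesis with $h=1$,
\[
n=\operatorname{tr}P=\sum_i\|Pu_i\|^2+\sum_j\|Pv_j\|^2\le\sum_i\|u_i\|^2+\sum_j\|v_j\|^2\le1+1 .
\]
So $n=2$, all $u_i$ and $v_j$ lie in $V_a$, and $\sum\|u_i\|^2=\sum\|v_j\|^2=1$.

Let $z=(z_1,z_2)$ be an orthonormal basis of $V_a$. Then $z:\Omega\to\C^2$ is injective, and
\[
u(x)u(y)^*=z(x)A_1z(y)^*,\qquad v(x)v(y)^*=z(x)A_2z(y)^*
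\]
for positive matrices $A_1,A_2$ of trace one with $A_1+A_2=I$. We may choose the basis so that $A_1=\operatorname{diag}(\theta,1-\theta)$ with $0\le\theta\le\frac12$. For $\theta=0$ we get the bidisc with $F=z$. For $\theta=\frac12$ we get the ball with $F=z/\sqrt2$.

Suppose that $0<\theta<\frac12$, so that $A_1$, $A_2$ and $A_1-A_2$ are invertible. Move the base point to $b\in U\setminus\{a\}$, and put $c=z(b)\neq0$. The coordinates of the new $u$ and $v$ span the two-dimensional spaces
\[
\Big\{\frac{\ell(z-c)}{1-zA_ic^*}:\ \ell\text{ a linear form on }\C^2\Big\}\qquad(i=1,2).
\]
By the first part of the proof, both spaces equal $V_b$. The denominators are non-constant and do not vanish at $c$, so they cannot cancel against the numerators. Hence they coincide. This gives $(A_1-A_2)c^*=0$, a contradiction.
\end{proof}

\begin{Example}
The hypotheses of Theorem~\ref{dichotomy} are needed.

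(1) On the Drury-Arveson space in any dimension, $\varphi=z_1$ is a CNP symbol, since $1-1/K^\varphi=\sum_{j\ge2}z_j\bar w_j/(1-z_1\bar w_1)$. So uniformity cannot be dropped.

(2) If $L$ is any holomorphic CNP kernel on $\D$, then $\cls L$ has multiplier algebra $H^\infty(\D)$ isometrically, and $z$ is a CNP symbol. So for injective symbols every such $L$ occurs as $K^\varphi$.

(3) For $K=K_{z^2}K_z$ on $\D$ and $\varphi=z^2$, the algebra is uniform but $(\varphi,\psi)(\D)$ is a curve. So the second assertion needs hyponormality.
\end{Example}

\section{Characterization: Bergman spaces}\label{S4}

We iterate the Berezin transform to produce representing measures which concentrate where $|\varphi|$ is close to one. The classical difference quotient argument for Cauchy transforms then extends bounded functions to the disc.

\begin{proof}[Proof of Theorem~\ref{bergman}]
The kernel $K$ is zero-free, and it separates points because the coordinates are multipliers. Normalizing at $a$ replaces $\mu$ by the probability measure $|K(\cdot,a)|^2\mu/K(a,a)$, which we again call $\mu$. Since $|u_1|<1$ on $\Omega$, the equality in Lemma~\ref{fibre} cannot hold in $L^2(\mu)$. So $\varphi$ is injective, and $n=1$. Using $v$ as a coordinate, we may assume that $0\in\Omega\subset\D$ and $K=\cls K_u$ with $u(0)=0$.

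Put $dm(y)=K(y,y)\,d\mu(y)$ and
\[
\clb h(x)=\int\beta(x,y)h(y)\,dm(y),\qquad\beta(x,y)=\frac{|K(x,y)|^2}{K(x,x)K(y,y)} .
\]
The function $\beta$ is symmetric and strictly positive. Also $\clb f=f$ for $f\in H^\infty(\Omega)$, and in particular $\clb1=1$. By Schur's test, $\clb$ is a self-adjoint contraction on $L^2(m)$. We have
\[
\iint|h(x)\mp h(y)|^2\beta(x,y)\,dm(x)\,dm(y)=2\|h\|^2\mp2\langle\clb h,h\rangle ,
\]
and $m(\Omega)=\dim A^2(\mu)=\infty$. So neither $1$ nor $-1$ is an eigenvalue, and $\clb^k\to0$ strongly on $L^2(m)$.

Let $p=1-|z|^2$ and $q=1-\|u\|^2$. Then $d\mu=pq\,dm$ and $pq\in L^2(m)$. Jensen's inequality gives $\clb|u_j|^2\ge|u_j|^2$, so $\clb q\le q$ and $\clb^k(pq)\le q$. Define probability measures $\nu_k$ on $\Omega$ by $\int h\,d\nu_k=\int\clb^kh\,d\mu$. They satisfy $\int f\,d\nu_k=f(0)$ for $f\in H^\infty(\Omega)$. By the symmetry of $\beta$,
\begin{equation}\label{conc}
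\int p\,d\nu_k=\int p\,\clb^k(pq)\,dm=\int\frac{\clb^k(pq)}q\,d\mu\longrightarrow0 ,
\end{equation}
because the last integrand is at most one and tends to zero in $\mu$-measure.

For $f\in H^\infty(\Omega)$ define holomorphic functions on $\D$ by
\[
F_k(x)=\int\frac{f(z)}{1-x\bar z}\,d\nu_k(z),\qquad\text{so that}\quad|F_k(x)|\le\frac{\|f\|_\infty}{1-|x|}.
\]
Fix $x\in\Omega$. The function $g(z)=(f(z)-f(x))/(z-x)$ belongs to $H^\infty(\Omega)$, and
\[
\frac{f(z)-f(x)}{1-x\bar z}=zg(z)-\frac{x\,p(z)g(z)}{1-x\bar z}.
\]
Integrating against $\nu_k$ and using \eqref{conc}, we get $F_k(x)-f(x)\to0$. By Vitali's theorem, $f$ has a holomorphic extension $F$ to $\D$ with $|F(x)|\le\|f\|_\infty/(1-|x|)$. Applying this bound to the powers of $f$ gives $|F|\le\|f\|_\infty$.

Two CNP symbols are therefore obtained from each other by holomorphic self-maps of $\D$, and these maps are mutually inverse. If the original domain is $\D$, then $z=F\circ\varphi$ for a self-map $F$ of $\D$. By the Schwarz-Pick lemma, $\varphi$ is an automorphism.
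\end{proof}

\section{Two classes of weights}\label{S5}

\subsection*{Logarithmically superharmonic weights}
Let $G_\Omega<0$ be the Green function of a bounded plane domain, and let $c_\Omega(x)=\lim_{z\to x}e^{G_\Omega(z,x)}/|z-x|$. B\l ocki's sharp form of the Ohsawa-Takegoshi theorem (\cite[Theorem 1]{Blocki}, in one variable) says that, for superharmonic $\log\omega$,
\begin{equation}\label{OT}
\omega(x)B_\omega(x,x)\ge c_\Omega(x)^2\qquad(x\in\Omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{curvature}\textup{(1)}]
Suppose that a CNP symbol exists. Normalization and conformal mapping multiply the weight by the squared modulus of a zero-free holomorphic function. So, as in Section~\ref{S4}, we may assume that $0\in\Omega\subset\D$, $B_\omega=\cls K_u$, $u(0)=0$ and $\int_\Omega\omega\,dA=1$. Moreover, all functions in $H^\infty(\Omega)$ extend to $\D$.

The domain $\Omega$ is dense in $\D$, since $1/(z-\lambda)$ has no such extension for $\lambda\in\D$. Also $\D\setminus\Omega$ has area zero. Otherwise the Cauchy transform of a compact subset of positive area would be continuous on $\C$, would belong to $H^\infty(\Omega)$, and would not be holomorphic on $\D$.

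The map $u$ extends to $\D$, and $\|u(x)\|\le|x|$ by Schwarz's lemma. Hence \eqref{OT} gives
\[
\omega(x)B_\omega(x,x)\ge c_\Omega(x)^2\ge(1-|x|^2)^{-2}\ge B_\omega(x,x).
\]
Thus $\omega\ge1$. As $\int_\Omega\omega\,dA=1=A(\Omega)$, we get $\omega=1$ almost everywhere, and then everywhere by superharmonicity. It follows that $c_\Omega(0)=1$. The non-negative harmonic function $G_\Omega(z,0)-\log|z|$ vanishes at $0$, hence identically. The Green function tends to zero at all boundary points outside a polar set, so $\D\setminus\Omega$ is polar.

Conversely, closed polar sets are removable for square integrable holomorphic functions. So under the stated conditions $B_\omega\sim K_\varphi^2$, where $\varphi$ is the conformal map, and $\varphi$ is a CNP symbol.
\end{proof}

\subsection*{Logarithmically subharmonic weights}
We let the disc grow from a point and show that the reciprocal of the Bergman kernel never acquires a second negative square. Hadamard's variational formula was applied to these weights, for a different positivity problem, by Hedenmalm, Jakobsson and Shimorin (\cite{HJS}).

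Until the final approximation, $\omega=e^p$ with $p$ a real polynomial in $z,\bar z$. For $0\le r\le1$ put
\[
\omega_r(z)=\omega(rz),\qquad\kappa_r=\partial\bar\partial\log\omega_r,\qquad B_r=B_{\omega_r},\qquad t=z\bar w .
\]
Let $W^s$ be the space of holomorphic functions on $\D$ with $\sum(n+1)^{2s}|\hat f(n)|^2<\infty$, and let $W^\infty=\bigcap_sW^s$. From now on $\langle\cdot,\cdot\rangle$ is the $H^2$ pairing, $\Lambda z^n=(n+1)z^n$, and $T_c$ is the Toeplitz operator on $H^2$ with symbol $c\in C^\infty(\T)$. If $c>0$, then $c=|h|^2$ with $h^{\pm1}\in W^\infty$, so $T_c=T_{\bar h}T_h$ is invertible on every $W^s$.

We identify an operator $X$ with its kernel $\sum\langle Xz^n,z^m\rangle z^m\bar w^n$. A family $X_r$ has \emph{order} $d$ if, for every real $s$, it is a $C^\infty$ function of $r\in[0,1]$ with values in the bounded operators $W^s\to W^{s-d}$. The next lemma is an instance of the standard Toeplitz calculus (see \cite{Englis}). We give the proof because we need the parameter and the exact logarithmic coefficient.

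\begin{Lemma}\label{expansion}
The function $R_r=(1-t)^2B_r$ is continuous on $\overline\D^2$. For every $k\geq3$ there are $\alpha,\beta\in C^k([0,1]\times\T^2)$ such that
\begin{equation}\label{R}
R_r=\alpha+\beta\,(1-t)^2\log(1-t)\quad\text{on }\T^2,
\end{equation}
with $\alpha=1/\omega_r$ and $\beta=\kappa_r/\omega_r$ on the diagonal. Moreover, if $\sigma$ is normalized arc length, then
\begin{equation}\label{Had}
r\partial_rB_r(z,w)=-2\int_\T B_r(z,\zeta)B_r(\zeta,w)\omega_r(\zeta)\,d\sigma(\zeta)+(z\partial_z+\bar w\partial_{\bar w}+2)B_r(z,w).
\end{equation}
\end{Lemma}

\begin{proof}
Define $M_r$ by $\langle M_rf,g\rangle=\int_\D f\bar g\,\omega_r\,dA$, so that $B_r=M_r^{-1}$. If $\omega=\sum c_{ij}z^i\bar z^j$, then
\begin{equation}\label{M}
\langle M_rz^n,z^m\rangle=\sum_{n+i=m+j}\frac{c_{ij}r^{i+j}}{n+i+1}.
\end{equation}
Expanding in powers of $1/(n+1)$ gives
\[
M_r=\sum_{l<N}T_{(-z\partial)^l\omega_r}\Lambda^{-1-l}+(\text{order }-1-N).
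\]
In particular $M_r:W^s\to W^{s+1}$ is a compact perturbation of the isomorphism $T_{\omega_r}\Lambda^{-1}$. A null vector in $W^s$ lies in $W^{s+1}$, hence in $W^\infty$, and so it is zero by positivity. Thus $M_r$ is invertible for every $s$, and $B_r$ has order $1$.

The operator $T_cT_{c'}-T_{cc'}$ is smoothing, and $\Lambda^dT_c$ has the asymptotic expansion $\sum_l\binom dlT_{D^lc}\Lambda^{d-l}$, where $D\zeta^j=j\zeta^j$. With these rules we solve $M_rX=I$ order by order and obtain
\[
B_r=\sum_{l<N}T_{a_l}\Lambda^{1-l}+(\text{order }1-N).
\]
Here $a_0=1/\omega_r$, and $a_l(r,\zeta)$ is smooth and depends only on the $l$-jet of $\omega_r$ at $\zeta$. For large $N$ the remainder has a $C^k$ kernel. Up to a smooth function, the kernel of $T_{a_l}\Lambda^{1-l}$ on $\T^2$ is the distribution $a_l(z)\sum_{n\ge0}(n+1)^{1-l}t^n$. For $l=0,1,2$ the sum is $(1-t)^{-2}$, $(1-t)^{-1}$ and $-t^{-1}\log(1-t)$. For $l\ge3$ it has the form $\gamma_1(t)+\gamma_2(t)\log(1-t)$, with $\gamma_1,\gamma_2$ smooth and $\gamma_2(1)=0$. This proves \eqref{R}, with $\alpha=a_0$ and $\beta=-a_2$ on the diagonal. Being the Poisson integral of \eqref{R}, $R_r$ is continuous on $\overline\D^2$.

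Fix $r$ and $\zeta\in\T$, and put $\kappa=\kappa_r(\zeta)$. Multiplying the weight by $|e^q|^2$, with $q$ a holomorphic polynomial, only rescales the kernel. So it does not change $\beta/\alpha$ at $(\zeta,\zeta)$. Choose $q$ so that the $2$-jet of the weight at $\zeta$ becomes that of $\exp(\frac\kappa2(1-|z|^2)^2)$. For this radial weight
\[
\|z^n\|^{-2}=n+1-\frac\kappa{n+1}+O(n^{-2}),
\]
so $a_0=1$ and $a_2=-\kappa$. Hence $\beta/\alpha=\kappa$ at $(\zeta,\zeta)$.

Finally, in \eqref{M} we have $(i+j)+(n+1)+(m+1)=2(n+i+1)$. This gives $r\partial_rM_r=2T_{\omega_r}-\Lambda M_r-M_r\Lambda$. Multiplying by $B_r$ on both sides yields \eqref{Had}.
\end{proof}

In the next four statements we assume that $\partial\bar\partial p>0$ on $\overline\D$.

\begin{Lemma}\label{elliptic}
The function $R_r$ has no zeros in $\overline\D^2$, and the kernel $E_r(z,w)=1/B_r(z,w)$ satisfies
\begin{equation}\label{E}
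E_r=24\,T_{\kappa_r\omega_r}\Lambda^{-5}+(\text{order }-\tfrac{11}2).
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion is obtained as in \cite{HJS}. It is shown there that, for a logarithmically subharmonic weight, multiplication $T$ by $z$ satisfies
\[
\|Tf+g\|^2\le2(\|f\|^2+\|Tg\|^2).
\]
(For our smooth weight and polynomials $f,g$, this follows by integrating the non-negative function $(1-|z|^2)^2[\partial\bar\partial(|g+\lambda z^3f|^2\omega_r)]_{\lambda=-z^{-2}}$ by parts.) Equivalently, $TT^*+(T^*T)^{-1}\le2I$ on $A^2(\omega_r)$. Substituting $x=T(T^*T)^{-1}y$, we see that
\[
\|x\|^2-2\|T^*x\|^2+\|T^{*2}x\|^2\le0
\]
on the range of $T$, which has codimension one. The matrices of this form on kernel functions are those of $R_r$. So $R_r$ has one positive square, by continuity on all of $\overline\D$. Its diagonal is positive there, so it has no zeros.

Now insert \eqref{R} into $E_r=(1-t)^2/R_r$. Near the diagonal of $\T^2$, expand the geometric series to high order, and expand its coefficients in powers of $1-t$. On $\T^2$ we obtain
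\[
E_r=-(\kappa_r\omega_r)(z)\,(1-t)^4\log(1-t)+\sum_{j\ge5,\ m\ge1}\gamma_{jm}(r,z)(1-t)^j\log^m(1-t)+\gamma(r,z,w).
\]
The sum is finite, and $\gamma_{jm}$ and $\gamma$ have any prescribed finite number of continuous derivatives. The $n$-th Taylor coefficient of $(1-t)^j\log^m(1-t)$ is $O(n^{-j-1}\log^mn)$. That of $-(1-t)^4\log(1-t)$ is $24/(n(n-1)\cdots(n-4))$ for $n\ge5$. This proves \eqref{E}.
\end{proof}

Write $F[\xi]=\langle F\xi,\xi\rangle$. By \eqref{E}, $E_r[\,\cdot\,]$ is a bounded Hermitian form on $W^{-5/2}$. It is represented on $H^2$ by the self-adjoint operator
\[
G_r=\Lambda^{5/2}E_r\Lambda^{5/2}=24\,T_{\kappa_r\omega_r}+\text{compact},
\]
which depends smoothly on $r\in[0,1]$ in norm. The Szeg\H o kernels span a dense subspace of $W^{-5/2}$. So the number of negative squares of $E_r$ is the dimension of the negative spectral subspace of $G_r$.

For $r>0$ we have $\kappa_r\omega_r>0$. Then $G_r$ is either invertible or has a null vector. By \eqref{E}, a null vector of $E_r$ in $W^s$ lies in $W^{s+1/2}$. Hence \emph{all null vectors of $E_r$ belong to $W^\infty$}.

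\begin{Lemma}\label{crossing}
Let $0<r\le1$, and suppose that $E_r$ has at most one negative square. If $E_r\xi=0$ and $\xi\ne0$, then $(\partial_rE_r)[\xi]>0$.
\end{Lemma}

\begin{proof}
Write $E=E_r$ and $\ell(f)=\langle f,\xi\rangle$. Since $\xi\in W^\infty$, the quantities $\ell(f)$ and $F[\xi]$ are defined for functions and kernels of at most power growth at the boundary. They are continuous under pointwise convergence with a uniform bound of this kind. This justifies the limits and interchanges below. In particular,
\begin{equation}\label{null}
\ell(E(\cdot,w))=0\qquad(w\in\overline\D).
\end{equation}
Multiply \eqref{Had} by $-E(z,w)^2$. The last term becomes the kernel of $\Lambda E+E\Lambda-4E$, whose form vanishes at $\xi$. Therefore
\begin{equation}\label{der}
r(\partial_rE)[\xi]=2\int_\T F_\zeta[\xi]\,\omega_r(\zeta)\,d\sigma(\zeta),\qquad F_\zeta(z,w)=\frac{E(z,w)^2}{E(z,\zeta)E(\zeta,w)},
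\end{equation}
and $F_\zeta[\xi]$ is continuous in $\zeta$.

\smallskip
\textbf{Claim I:} $F_\zeta[\xi]\ge0$.

\textit{Proof of Claim I.} Put $e=E(\cdot,\zeta)$. This function is bounded, and $|1/e(z)|\le C(1-|z|)^{-2}$ uniformly in $\zeta$. Set
\[
Y(z,w)=\frac{E(z,w)}{e(z)\overline{e(w)}},\qquad h=Y(\cdot,0)-\tfrac12Y(0,0),\qquad X(z,w)=Y(z,w)-h(z)-\overline{h(w)} .
\]
For the form $E$, the vector $\cls(\cdot,\zeta)\in W^{-5/2}$ is isotropic, since $E(\zeta,\zeta)=0$. As $E(0,\zeta)\ne0$, it spans with $\cls(\cdot,0)$ a plane of signature $(1,1)$. This plane accounts for the only negative square. Hence the form is non-negative on all vectors which are $E$-orthogonal to $\cls(\cdot,\zeta)$. Among these are the vectors
\[
\cls(\cdot,w)/\overline{e(w)}-\cls(\cdot,0)/\overline{e(0)}\qquad(w\in\D),
\]
whose Gram kernel is $X$. So $X\succeq0$.

With bars denoting conjugate functions of $w$,
\[
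F_\zeta=e\bar e\,Y^2=e\bar e\,X^2+2(h+\bar h)E-e\bar e\,(h+\bar h)^2 .
\]
By \eqref{null}, the middle term contributes nothing to $F_\zeta[\xi]$. Neither does the last, because $\ell(e)=\ell(eh)=0$; note that $eh$ is a linear combination of $E(\cdot,0)$ and $e$. Thus $F_\zeta[\xi]=(e\bar eX^2)[\xi]\ge0$.

\smallskip
\textbf{Claim II:} If $F_\zeta[\xi]=0$, then $\ell\big(E(\cdot,0)^2B_r(\cdot,\zeta)\big)=0$.

\textit{Proof of Claim II.} Write $X=\sum x_i\bar x_i$. Then $\sum_{i,j}|\ell(ex_ix_j)|^2=0$, and so
\[
\ell\big(eX(\cdot,w)X(\cdot,w')\big)=0\qquad(w,w'\in\D).
\]
Let $\clr$ be the linear span of the functions $E(\cdot,w)$, $w\in\D$, and let $\clr_\zeta=\{f\in\clr:f(\zeta)=0\}$. The function $eX(\cdot,w)$ differs from $E(\cdot,w)/\overline{e(w)}-E(\cdot,0)/\overline{e(0)}$ by a multiple of $e$, and the latter functions span $\clr_\zeta$. Using \eqref{null}, we get
\begin{equation}\label{prod}
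\ell(fg/e)=0\qquad(f,g\in\clr_\zeta).
\end{equation}
The left side is continuous in $f$ and $g$ for the $H^2$ norm.

In that norm $\clr_\zeta$ is dense in $\clr$. Otherwise there would be $\eta\in H^2$ with $f(\zeta)=\langle f,\eta\rangle$ on $\clr$. Then $\cls(\cdot,\zeta)-\eta$ would be a null vector of $E$, and so would lie in $W^\infty$. This is impossible, since $\cls(\cdot,\zeta)\notin H^2$. So \eqref{prod} holds on $\clr$, and the choice $f=g=E(\cdot,0)$ proves the claim.

\smallskip
Suppose that \eqref{der} is not positive. By the two claims, the function $w\mapsto\ell(E(\cdot,0)^2B_r(\cdot,w))$ vanishes on $\T$. It is antiholomorphic in $\D$ and continuous on $\overline\D$, so it vanishes identically. The functions $B_r(\cdot,w)$ span a dense subspace of $A^2(\omega_r)=W^{-1/2}$, and $E(\cdot,0)=1/R_r(\cdot,0)$ is an invertible multiplier of this space. Hence $\ell=0$, a contradiction.
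\end{proof}

\begin{Proposition}\label{onesquare}
The kernel $1/B_\omega$ has exactly one negative square.
\end{Proposition}

\begin{proof}
After multiplying by some $|e^q|^2$ we may assume that $\omega=1+\kappa|z|^2+O(|z|^3)$, with $\kappa>0$. Then \eqref{M} gives $M_r=\Lambda^{-1}+\kappa r^2(\Lambda+I)^{-1}+O(r^3)$, and so
\[
E_r=(1-t)^2+\kappa r^2(1-t)^4\sum_{n\ge0}\frac{(n+1)^2}{n+2}\,t^n+O(r^3).
\]
Since $G_r$ is smooth in $r$, this Taylor expansion also holds in the norm of forms on $W^{-5/2}$. For $n\ge3$, the coefficient of $\kappa r^2t^n$ is
\[
\frac{24}{(n+2)(n+1)n(n-1)(n-2)} .
\]
Split $H^2$ into the polynomials of degree at most two and their orthogonal complement. Then
\[
G_r=\begin{bmatrix}J+O(r^2)&O(r^3)\\O(r^3)&r^2P+O(r^3)\end{bmatrix},
\]
where $J$ is diagonal with signs $+,-,+$, and $P$ is positive and invertible. Taking the Schur complement, we see that for small $r>0$ the operator $G_r$ is invertible with exactly one negative eigenvalue.

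This property is open in $r$. Suppose that $r_0\in(0,1]$ is the first point at which it fails. Then $G_{r_0}$ is not invertible, because near an invertible operator the dimension of the negative spectral subspace is constant. So $E_{r_0}$ has a null vector $\xi\ne0$. Being a limit, $E_{r_0}$ has at most one negative square. It also has a vector $\eta$ with $E_{r_0}[\eta]<0$, since $E_{r_0}(1,1)=0\ne E_{r_0}(0,1)$.

By Lemma~\ref{crossing}, the matrix of $E_{r_0-\delta}$ on the pair $\eta,\xi$ is
\[
\begin{bmatrix}-a+O(\delta)&O(\delta)\\O(\delta)&-b\delta+O(\delta^2)\end{bmatrix},\qquad a,b>0 .
\]
It is negative definite for small $\delta>0$, which contradicts the choice of $r_0$. So the property holds at $r=1$.
\end{proof}

The inductive step in the next proof follows the treatment of zero-based invariant subspaces by McCullough and Richter (\cite{MR}).

\begin{Proposition}\label{quotient}
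The kernel $\cls/B_\omega$ has one positive square.
\end{Proposition}

\begin{proof}
Write $B=B_\omega$, and let $B^{(N)}$ be the kernel for the weight $|z|^{2N}\omega$. We show by induction that $B^{(N)}/B$ has one positive square. This is clear for $N=0$. If it holds for $N$, then $B^{(N)}$ is zero-free. Normalize $B$ and $B^{(N)}$ at $0$, and rescale $B^{(N+1)}$ along with $B^{(N)}$. Then $tB^{(N+1)}=B^{(N)}-1$, so
\[
t\,\frac{B^{(N+1)}}B=\Big(1-\frac1B\Big)-\Big(1-\frac{B^{(N)}}B\Big).
\]
Take Schur complements at the point $0$. By Proposition~\ref{onesquare}, the first bracket has at most one positive square. By the induction hypothesis, the second is positive semi-definite. Division by $t$ completes the step.

After multiplying by some $|e^q|^2$ we may assume that $\omega=1$ on $\T$. Then $|\omega-1|\le C(1-|z|^2)$. For holomorphic $f$,
\[
\int_\D|f|^2|z|^{2N}(1-|z|^2)\,dA\le\frac1{N+2}\int_\D|f|^2|z|^{2N}\,dA .
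\]
So the norms of $A^2(|z|^{2N}\omega)$ and $A^2(|z|^{2N})$ agree up to a factor $1+O(1/N)$. The second space has the kernel $\sum_n(n+N+1)t^n$. Hence $B^{(N)}/N\to\cls$ pointwise, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curvature}\textup{(2)}]
Now let $\log\omega$ be any subharmonic function for which $A^2(\omega)$ is a Bergman space, and write $B=B_\omega$. Choose $r_j\uparrow1$. Mollify $\log\omega$, add a small multiple of $1+|z|^2$, and approximate in $C^2$ by a polynomial. This gives weights $\omega_j=e^{p_j}$ with $\omega_j\ge\omega$ and $\partial\bar\partial p_j>0$ on $r_j\overline\D$, and with
\[
\int_{r_j\D}(\omega_j-\omega)(z)\,B(z,z)\,dA(z)\le1/j .
\]
Let $L_j$ be the kernel of $A^2(\omega_j)$ on $r_j\D$. Restriction from $A^2(\omega)$ has squared norm at most $1+1/j$, so $L_j(y,y)\ge B(y,y)/(1+1/j)$.

The function $\log\omega$ is locally integrable, and $\log|f|$ is subharmonic for holomorphic $f$. By Jensen's inequality, $|f|^2$ is therefore bounded on each compact set by a constant times the integral of $|f|^2\omega$ over a fixed neighbourhood of that set. Since $\omega_j\ge\omega$, the functions $L_j(\cdot,y)$ form a normal family. By Fatou's lemma, a limit function $F$ satisfies $\|F\|^2\le F(y)$ in $A^2(\omega)$. Also $F(y)\ge B(y,y)$. Hence
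\[
\|F-B(\cdot,y)\|^2\le B(y,y)-F(y)\le0 .
\]
So $L_j(\cdot,y)\to B(\cdot,y)$ locally uniformly, and $B$ is zero-free by Hurwitz's theorem.

Apply Propositions~\ref{onesquare} and \ref{quotient} on the discs $r_j\D$ and let $j\to\infty$. We find that $1/B$ has at most one negative square and that $\cls/B$ has one positive square. The negative square does occur, because $|B(z,w)|^2<B(z,z)B(w,w)$ for $z\ne w$. Normalizing $\cls/B$ at $0$ gives $B/\cls\sim K_u$ for some $u$, so $B/\cls$ is a CNP kernel.

For an automorphism $\varphi$ of $\D$ we have $K_\varphi\sim\cls$, so $\varphi$ is a CNP symbol. By Theorem~\ref{bergman} there are no others.
\end{proof}

\begin{Remark}\label{type}
Suppose that in Theorem~\ref{curvature}(2) the weight reproduces at the origin, that is, $B_\omega(\cdot,0)=1$. Then $(1-1/B_\omega)/t$ has one positive square and a positive diagonal. Normalizing it at $0$ gives
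\[
B_\omega(z,w)=\frac1{1-\psi(z)\overline{\psi(w)}\,(1-U(z,w))},\qquad U\succeq0,\quad U(\cdot,0)=0 ,
\]
which is the form of a Bergman-type kernel. By the proof of Lemma~\ref{elliptic} and the approximation above, $(1-t)^2B_\omega=1-tL$ for a kernel $L$ with $|L|\le1$. Comparing the coefficients of $\bar w$ gives $\psi(z)=z(2-L(z,0))/\sqrt{2-L(0,0)}$. So $\psi(z)/z$ is bounded above and away from zero. Moreover $B_\omega(z,z)\ge(1-|z|^2)^{-1}$, which tends to infinity at the boundary.
\end{Remark}

\end{document}
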